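\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Af}{Af}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}

\title[A sharp discriminant criterion]
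{A sharp discriminant criterion\\ for automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We replace the dominating discriminant of Ceken, Palmieri, Wang and
Zhang by a weaker condition. For graded domains finite over their
centers, it is necessary and sufficient for each conclusion of their
main theorem. We extend the criterion to a class of filtered
deformations, and deduce that every automorphism of the complement of a
smooth cubic surface is linear.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Few general tools are available for computing the automorphism group of
an algebra. One of them is due to Ceken, Palmieri, Wang and Zhang
\cite{CPWZ1}: if the discriminant of a filtered algebra over its center
is \emph{dominating}, then all automorphisms are affine. Their
assumption that the algebra be free over its center was removed in
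\cite{CPWZ2}. Bell and Zhang \cite{BZ} introduced \emph{effective}
discriminants, which rule out locally nilpotent derivations. Many
discriminants have since been computed \cite{CYZ,LY,NTY}, and the
discriminant has been related to the Azumaya locus \cite{BY,LWZ}. The
criteria of \cite{CPWZ1,CPWZ2,BZ} are sufficient conditions. They are
known to be necessary for skew polynomial rings at roots of unity
\cite[Theorem 3]{CPWZ2}, \cite[Theorem 0.7]{BZ}.

An example shows that they are not necessary in general. Let $k$ be a
field containing a primitive cube root of unity $\omega$. Let $U$ be
generated by $u$, $v$ and central elements $x_1,\dots,x_4$, with
relations
\[
vu=\omega uv,\qquad u^3=x_1^3+x_2^3+x_3^3+x_4^3.
\]
This is a graded domain, free of rank $9$ over its center. Write $\mu_3$
for the group generated by $\omega$.

\begin{maintheorem}\label{thmA}
Let $k$ be algebraically closed of characteristic zero. The discriminant
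of $U$ is neither dominating nor effective. Nevertheless every
automorphism of $U$ is graded, and
$\Aut(U)=(S_4\ltimes\mu_3^4)\times(k^\times)^2$.
\end{maintheorem}

So it is natural to ask the following.

\begin{question*}
Which property of the discriminant is equivalent to the conclusions of
\cite[Theorem 3]{CPWZ1}?
\end{question*}

By a \emph{standard filtered domain} we mean a $k$-algebra $A$ with an
exhaustive filtration such that $F_0A=k\subset F_1A$,
$\dim F_1A<\infty$, $F_nA=(F_1A)^n$, and $\gr A$ is a domain. We call
it \emph{graded} if the filtration comes from a connected grading
generated in degree one. Let $R$ be the center of $A$. The conclusions
in question are these.
\begin{enumerate}
\item[(C1)] Every $g\in\Aut(A)$ is \emph{affine}: $g(F_1A)\subset F_1A$.
\item[(C2)] Every automorphism of $A[t]$ is \emph{triangular}: it
restricts to an automorphism of $A$ and sends $t$ into $k^\times t+R$.
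\item[(C3)] $A$ is \emph{rigid}: it has no nontrivial action of the
additive group $\Ga$. If $\ch k=0$, this says that $A$ has no nonzero
locally nilpotent derivation.
\item[(C4)] $\Aut(A)$ is a linear algebraic group acting rationally on
$A$, and its identity component is a torus $(k^\times)^r$.
\end{enumerate}
\emph{Assertions about} (C4) \emph{are made only for algebraically
closed $k$}; see Remark \ref{rem:real}.

If $A$ is free of finite rank over $R$, we call the discriminant
$d(A/R)$ \emph{rigid} when no nontrivial $\Ga$-action on $R$ fixes it.
In characteristic zero, this means that no nonzero locally nilpotent
derivation of $R$ kills $d(A/R)$. The condition involves only a
commutative ring and one of its elements. Definition \ref{def:rigid}
covers the non-free case. Here is our main theorem.

\begin{maintheorem}\label{thmB}
Let $k$ be any field, and let $A\not\cong k[x]$ be a standard filtered
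domain which is a finite module over its center, of rank not divisible
by $\ch k$.
\begin{enumerate}
\item Each of \textup{(C2)} and \textup{(C3)} holds if and only if the
discriminant of $A$ is rigid.
\item \textup{(C1)} implies \textup{(C2)}, \textup{(C3)} and
\textup{(C4)}, and \textup{(C4)} implies \textup{(C3)}.
\item If $A$ is graded, then each of \textup{(C1)--(C4)} holds if and
only if the discriminant of $A$ is rigid.
\end{enumerate}
\end{maintheorem}

The hypotheses hold for all algebras in the category $\Af$ of
\cite{CPWZ1}, because the discriminant vanishes when $\ch k$ divides
the rank. A \emph{locally} dominating discriminant already gives (C1)
\cite[Theorem 2.7]{CPWZ1}, so by part (2) it gives all four
conclusions. In particular a dominating discriminant is rigid, and
Theorem \ref{thmA} shows that the converse fails. Part (3) extends the
equivalence of (C1), (C2) and (C3) from skew polynomial rings to all
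the graded algebras under consideration.

Part (3) is false for filtered algebras, even when $\gr A$ is rigid
[Example \ref{ex:markov}]. We recover (C1) when $A$ is \emph{conical at
infinity}, which means that enough central multiples of the Euler
derivation of $\gr A$ lift to $A$ [Definition \ref{def:conical}]. Graded
algebras have this property. So do commutative algebras with
$\Proj\gr A$ smooth, and the Clifford algebras of Proposition
\ref{pro:clifford}. The next theorem needs no polynomial identity.

\begin{maintheorem}\label{thmC}
Let $\ch k=0$, and let $A$ be a standard filtered domain which is
conical at infinity. Suppose that $\gr A$ is rigid; for example, $\gr A$
may be finite over its center with rigid discriminant. Then $A$
satisfies \textup{(C1)--(C4)}. Every isomorphism between two such
algebras preserves the filtrations.
\end{maintheorem}

This has content even for commutative algebras, whose discriminant is
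$1$. Combining it with the theorem of Cheltsov, Park and Won \cite{CPW}
that cones over smooth cubic surfaces are rigid, we obtain the
following.

\begin{maintheorem}\label{thmD}
Let $k$ be algebraically closed of characteristic zero, and let $S$ be
a smooth cubic surface.
\begin{enumerate}
\item If $S$ is a hyperplane section of a cubic threefold
$X\subset\PP^4$, then $\Aut(X\setminus S)=\Aut(X,S)$.
\item $\Aut(\PP^3\setminus S)=\Aut(\PP^3,S)$. Two smooth cubic surfaces
with isomorphic complements are projectively equivalent.
\end{enumerate}
\end{maintheorem}

Part (1) proves \cite[Conjecture 1.1]{CDP}. The first assertion of part
(2) is a conjecture usually attributed to Gizatullin; see the survey
\cite{CPPZ}. Over non-closed fields, cubic surfaces without rational
points were treated in \cite{CDP}. We know of no earlier proof over an
algebraically closed field.

Several ingredients come from earlier work. The implication
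(C3)$\Rightarrow$(C2) goes back to Makar-Limanov; see \cite{CM} for
commutative rings and \cite[Lemma 3.5]{BZ} for noncommutative rings in
characteristic zero. Proposition \ref{pro:graded} adapts an idea of
Flenner and Zaidenberg \cite{FZ}, which Arzhantsev and Gaifullin
\cite{ArG} used to prove (C3)$\Rightarrow$(C4) for commutative graded
domains in characteristic zero. The growth argument in Lemma
\ref{lem:growth} is similar to the one by which Perepechko \cite{Pe}
showed that a rigid affine variety has a torus as the identity component
of its automorphism group. That result does not restrict the other
components, which are the difficulty in Theorems \ref{thmC} and
\ref{thmD}. The main new steps here are Theorem \ref{thm:lift} and
Proposition \ref{pro:key}.

Section \ref{sec1} collects facts about $\Ga$-actions. In Section
\ref{sec2} we lift such actions from the center and prove Theorem
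\ref{thmB}. Theorem \ref{thmC} is proved in Section \ref{sec3}, and
Theorems \ref{thmA} and \ref{thmD} in Section \ref{sec4}. Section
\ref{sec5} contains further examples and a question.

\section{Additive actions in the noncommutative setting}\label{sec1}

Throughout, $k$ is a field. In a standard filtered domain $A$ we write
$\deg a$ for the least $n$ with $a\in F_nA$, and $\gr a$ for the leading
form of $a$. We put $\deg0=-\infty$. Since $\gr A$ is a domain,
$\deg ab=\deg a+\deg b$ and $A^\times=k^\times$.

\begin{definition}
A \emph{$\Ga$-action} on an algebra $B$ is an algebra homomorphism
$\rho(s)=\sum_{i\ge0}\rho_is^i\colon B\to B[s]$ such that
$\rho_0=\mathrm{id}$ and $\rho(s')\rho(s)=\rho(s+s')$. Here $\rho(s')$
is extended so as to fix $s$. The invariant subalgebra is
$B^\rho=\{a\mid\rho(s)(a)=a\}$, and $\rho$ is \emph{trivial} if
$B^\rho=B$.
\end{definition}

If $\ch k=0$, the $\Ga$-actions are the maps $\exp(s\partial)$ with
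$\partial$ a locally nilpotent derivation. Let $B$ be a domain, and let
$\deg_\rho a$ be the $s$-degree of $\rho(s)(a)$. We use four standard
facts. The first three follow directly from the definition; for the
last, see \cite{CM}.
\begin{enumerate}
\item[(F1)] $\rho_i\rho_j=\binom{i+j}{i}\rho_{i+j}$, so
$\deg_\rho\rho_i(a)\le\deg_\rho a-i$. In particular, the leading
coefficient of $\rho(s)(a)$ is invariant.
\item[(F2)] If $0\ne ab\in B^\rho$, then $a,b\in B^\rho$.
\item[(F3)] If $c\in B^\rho$ is central, then $\rho(cs)$ is a
$\Ga$-action and $\rho(c)$ is an automorphism of $B$. Moreover
$\rho(c)-\mathrm{id}$ is locally nilpotent, by (F1).
\item[(F4)] Suppose that $B$ is commutative and $\rho$ is nontrivial.
Inverting the nonzero elements of $B^\rho$ turns $B$ into a polynomial
ring in one variable over the fraction field of $B^\rho$.
\end{enumerate}

For $\epsilon=0$ the next lemma is the homogenization of \cite{DHM}. The
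case $\epsilon=1$ lets us degenerate a grading to a $\Ga$-action in any
characteristic.

\begin{lemma}\label{lem:top}
Let $B$ be an $\mathbb N$-graded algebra with a fixed finite set of
homogeneous generators, and let $\epsilon\in\{0,1\}$. Let
$\rho(s)=\sum\rho_is^i\colon B\to B[s]$ be a homomorphism, different
from the inclusion, such that $\rho_0=\mathrm{id}$ and
$\rho(s')\rho(s)=\rho(s+s'+\epsilon ss')$. Put
\[
e=\max\{(\deg\rho_i(b)-\deg b)/i\mid b\text{ a generator},\ i\ge1,\
\rho_i(b)\ne0\}.
\]
For homogeneous $a$, let $\bar\rho_i(a)$ be the component of $\rho_i(a)$
of degree $\deg a+ie$. If $\epsilon=0$ or $e>0$, then $\bar\rho$ is a
nontrivial $\Ga$-action. It fixes the top component of every element
fixed by $\rho$.
\end{lemma}

\begin{proof}
Grade $B[s,s']$ by $\mathbb Q$, with $\deg s=\deg s'=-e$. Then $\rho(s)$
does not raise the degree of any generator, hence of any element, and
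$\bar\rho(s)$ is its degree-preserving part. So $\bar\rho(s)$ is a
homomorphism which fixes top components of invariants. It is nontrivial
because the maximum defining $e$ is attained.

Now take degree-preserving parts in
$\rho(s')\rho(s)=\rho(s+s'+\epsilon ss')$. The term $\epsilon ss'$ is
either zero or of degree $-2e<-e$. Therefore
$\bar\rho(s')\bar\rho(s)=\bar\rho(s+s')$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $A$ be a standard filtered domain.
\begin{enumerate}
\item \textup{(C2)} and \textup{(C3)} are equivalent.
\item \textup{(C1)} and \textup{(C3)} together imply \textup{(C4)}.
\item \textup{(C4)} implies \textup{(C3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nontrivial action $\rho$ on $A$ gives the automorphism
$a\mapsto\rho(t)(a)$, $t\mapsto t$ of $A[t]$, which does not preserve
$A$.

Conversely, let $A$ be rigid, and suppose that $\phi\in\Aut(A[t])$
satisfies $\phi(A)\not\subset A$. Conjugating the translation
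$t\mapsto t+s$ by $\phi$ gives a nontrivial action $\rho$ on $A[t]$
which fixes $\phi(A)$. Apply Lemma \ref{lem:top} to the grading by
powers of $t$. The action $\bar\rho$ fixes some $at^m\neq0$ with $m>0$,
so it fixes $t$ by (F2). As $\bar\rho$ is nontrivial, there are
$a'\in A$ and $i\ge1$ with $\bar\rho_i(a')\ne0$, and this element has
the form $bt^j$ with $b\in A$. Thus $\bar\rho$ induces a nontrivial
action on $A[t]/(t-1)=A$, a contradiction.

Applying this to $\phi$ and $\phi^{-1}$ gives $\phi(A)=A$. So $\phi(t)$
is central and generates $A[t]$ over $A$. Comparing $t$-degrees, we find
$\phi(t)=ct+r$ with $c\in A^\times=k^\times$ and $r$ central.

(2) By (C1), $\Aut(A)$ is a closed subgroup of $GL(F_1A)$ which acts
rationally on $A$; see \cite[Remark 2.8]{CPWZ1}. Over an algebraically
closed field, a connected linear algebraic group which is not a torus
contains a copy of $\Ga$. This is excluded by (C3).

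(3) If $\rho$ is nontrivial, then $\{\rho(c)\mid c\in k\}$ is an
infinite group, so it meets the torus nontrivially. But its elements are
locally unipotent by (F3), while elements of the torus are
diagonalizable.
\end{proof}

\begin{proposition}\label{pro:graded}
Let $A$ be a connected graded algebra generated by the
finite-dimensional space $A_1$. If $A$ is rigid, then every automorphism
of $A$ is affine.
\end{proposition}

\begin{proof}
We may assume $A\neq k$. Define $\gamma(s)(a)=(1+s)^na$ for $a\in A_n$.
Given $g\in\Aut(A)$, the map $\rho(s)=g\gamma(s)g^{-1}$ satisfies the
identity of Lemma \ref{lem:top} with $\epsilon=1$. Since $A$ is rigid,
$e\le0$. Hence $\rho(s)(F_1A)\subset(F_1A)[s]$.

Equivalently, $V=g^{-1}(F_1A)$ satisfies $\gamma(s)(V)\subset V[s]$.
Expanding in powers of $1+s$ shows that $V$ is a graded subspace. It
contains $1$ and generates $A$, so it contains $k\oplus A_1$. Comparing
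dimensions gives $V=F_1A$.
\end{proof}

\section{Rigid discriminants and automorphisms}\label{sec2}

In this section $A$ is a finitely generated domain which is a finite
module over its center $R$. The ring $R$ is finitely generated, by the
Artin--Tate lemma. Let $K$ be its fraction field. Then $D=A\otimes_RK$
is a central division algebra over $K$, say of dimension $n^2$. We
assume that $\ch k$ does not divide $n$.

The primes $\mathfrak p$ of $R$ for which $A_{\mathfrak p}$ is not
Azumaya over $R_{\mathfrak p}$ form a proper closed subset of $\Spec R$.
Let $N(A)\ne0$ be its radical ideal.

\begin{definition}\label{def:rigid}
The discriminant of $A$ is \emph{rigid} if no nontrivial $\Ga$-action on
$R$ fixes a nonzero element of $N(A)$.
\end{definition}

When $k$ is algebraically closed and $R$ is normal, $N(A)$ is the
radical of the $n^2$-discriminant ideal \cite[Main Theorem]{BY}. This
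explains the name. We need only the free case, where it shows that
Definition \ref{def:rigid} agrees with the one in the introduction.

\begin{lemma}\label{lem:free}
Suppose that $A$ is free over $R$, and let $d=d(A/R)$ be the determinant
of the regular trace form. Then $N(A)=\sqrt{dR}$. A $\Ga$-action on $R$
fixes a nonzero element of $N(A)$ if and only if it fixes $d$.
\end{lemma}

\begin{proof}
If $d\notin\mathfrak p$, then the fiber of $A$ at $\mathfrak p$ has a
nondegenerate trace form, so it is separable. Hence $A_{\mathfrak p}$ is
separable over its center $R_{\mathfrak p}$ \cite[Section 4]{AG}; that
is, it is Azumaya. Conversely, on a central simple algebra of degree $n$
the regular trace is $n$ times the reduced trace, so the trace form is
nondegenerate. This proves $N(A)=\sqrt{dR}$. The last assertion follows
from (F2).
\end{proof}

\begin{theorem}\label{thm:lift}
Retain the above notation.
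\begin{enumerate}
\item A nontrivial $\Ga$-action on $A$ restricts to a nontrivial action
on $R$, which fixes a nonzero element of $N(A)$.
\item Let $\sigma$ be a nontrivial $\Ga$-action on $R$ fixing a nonzero
element of $N(A)$, and put $\Sigma=R^\sigma\setminus\{0\}$. Then
$\Sigma^{-1}A$ is a polynomial ring $\Delta[y]$ over a division algebra
$\Delta$, and there is a nontrivial $\Ga$-action $\rho$ on $A$ with
$R^\rho=R^\sigma$.
\end{enumerate}
In particular, $A$ is rigid if and only if its discriminant is rigid.
\end{theorem}

\begin{proof}
(1) Let $\rho$ be the action. It extends to an automorphism $\Phi$ of
$A[s]$ fixing $s$. Since $\Phi$ preserves the center $R[s]$, the action
restricts to $R$.

Suppose that the restriction is trivial. Then $D\ne K$, so $K$ is
infinite by Wedderburn's theorem. Extend $\rho$ to $D$, $K$-linearly.
For $c\in K$, the $K$-automorphism $\rho(c)$ of $D$ is unipotent by
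(F3). By the Skolem--Noether theorem it is conjugation by some $b\in D$.
As $[K(b):K]$ divides $n$, the element $b$ is separable over $K$. So
left and right multiplication by $b$ are commuting operators which are
diagonalizable over $\overline K$. Hence $\rho(c)$ is diagonalizable
over $\overline K$, and so $\rho(c)=\mathrm{id}$. This holds for
infinitely many $c$, so $\rho$ is trivial, a contradiction.

The Azumaya property ascends and descends along faithfully flat
extensions. Thus $A[s]$ is Azumaya at a prime $\mathfrak q$ of $R[s]$
exactly when $A$ is Azumaya at $\mathfrak q\cap R$. Therefore
$N(A[s])=N(A)[s]$, and $\Phi$ preserves this ideal. For
$0\ne z\in N(A)$, the leading coefficient of $\Phi(z)$ is then a nonzero
element of $N(A)$. It is invariant by (F1).

(2) By (F4), $\Sigma^{-1}R=L[y]$, where $L$ is the fraction field of
$R^\sigma$. Since $\Sigma$ meets $N(A)$, the algebra
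$\Lambda=\Sigma^{-1}A$ is Azumaya of degree $n$ over $L[y]$. By a
theorem of Auslander and Goldman \cite[Section 7]{AG}, the kernel of the
specialization $\Br(L[y])\to\Br(L)$ at $y=0$ is zero if $\ch L=0$, and
is $p$-primary if $\ch L=p$. The difference of the classes of $\Lambda$
and $(\Lambda/y\Lambda)[y]$ lies in this kernel and is killed by $n$, so
it is zero.

Hence $\Lambda$ is Brauer equivalent to $\Delta[y]$ for a central
division $L$-algebra $\Delta$. This means that
$\Lambda\cong\End_{\Delta[y]}(P)$ as $L[y]$-algebras, with $P$ finitely
generated and projective. Since $\Delta[y]$ is a principal ideal domain,
$P$ is free. Since $\Lambda$ is a domain, $P$ has rank one. Thus
$\Lambda=\Delta[y]$.

Let $\tau$ be the action on $\Lambda$ which fixes $\Delta$ and sends $y$
to $y+s$. Choose $c\in\Sigma$ such that $c\tau_i(a)\in A$ for all
$i\ge1$ and all $a$ in a finite generating set of $A$. Then
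$\rho(s)=\tau(cs)$ is a $\Ga$-action by (F3), and it maps $A$ into
$A[s]$. Finally, $R^\rho=R\cap L=R^\sigma\ne R$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Combine Lemma \ref{lem:basic}(1) with Theorem \ref{thm:lift}.

(2) By Lemma \ref{lem:basic}, it suffices to show that (C1) implies
(C3). Let $\rho$ be a nontrivial action on $A$. If $R^\rho=k$, then the
two parts of Theorem \ref{thm:lift} give $A=\Delta[y]$. Since
$A^\times=k^\times$, we get $A=k[y]$, which was excluded.

So there is a $c\in R^\rho$ of positive degree. Choose $x\in F_1A$ with
$q=\deg_\rho x\ge1$. For large $m$, the last term of
\[
\rho(c^m)(x)=\sum_{i=0}^q\rho_i(x)c^{mi}
\]
has larger degree than all the others, and that degree is at least $m$.
So the automorphism $\rho(c^m)$ is not affine.

(3) Proposition \ref{pro:graded} shows that (C3) implies (C1). The
remaining implications are in parts (1) and (2).
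\end{proof}

\section{Filtered deformations}\label{sec3}

In this section $\ch k=0$, and $A$ and $A'$ are standard filtered
domains different from $k$. Our goal is Theorem \ref{thmC}.

\begin{definition}\label{def:conical}
A nonzero central element $z\in A$ of degree $N$ is an \emph{Euler
multiplier} if some derivation $\theta$ of $A$ satisfies
$\theta(x)-zx\in F_NA$ for all $x\in F_1A$. We say that $A$ is
\emph{conical at infinity} if the leading forms of the Euler multipliers
generate an ideal of finite codimension in $\gr A$.
\end{definition}

If $A$ is graded, then $1$ is an Euler multiplier, so $A$ is conical at
infinity. In general the Leibniz rule gives
\begin{equation}\label{eq:euler}
\theta(a)-nza\in F_{n+N-1}A\quad\text{for all }a\in F_nA.
\end{equation}

For any nonzero derivation $\theta$, let $e$ be the maximum of
$\deg\theta(x)-1$ over $x\in F_1A$. Then $\theta(F_nA)\subset F_{n+e}A$,
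and $\theta$ induces a nonzero derivation $\gr\theta$ of $\gr A$ of
degree $e$. If $\theta$ is locally nilpotent, so is $\gr\theta$. Hence
$A$ is rigid whenever $\gr A$ is.

For an isomorphism $g\colon A\to A'$, we put
\[
w(a)=\deg g(a),\qquad\lambda=\max\{w(x)\mid x\in F_1A\}\geq 1.
\]
Then $w$ is additive on products, and $w(a)\le\lambda\deg a$ for all
$a\in A$.

\begin{lemma}\label{lem:growth}
Suppose that $\gr A'$ is rigid. If $\theta$ is a derivation of $A$ with
$\theta(F_nA)\subset F_{n+N}A$ for all $n$, then
$w(\theta(a))\le w(a)+\lambda N$ for all $a\in A$.
\end{lemma}

\begin{proof}
Assume $\theta\ne0$, and let $e$ be the degree of $\gr(g\theta g^{-1})$.
Then $w(\theta(a))\le w(a)+e$ for all $a$. By hypothesis
$\gr(g\theta g^{-1})$ is not locally nilpotent, so some homogeneous
element is killed by none of its powers. Write this element as
$\gr g(b)$. For all $i\ge0$,
\[
w(b)+ie=w(\theta^i(b))\le\lambda\deg\theta^i(b)\le\lambda(\deg b+iN).
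\]
Letting $i\to\infty$ gives $e\le\lambda N$.
\end{proof}

The next proposition is the key step. After an Euler multiplier is
inverted, elements split into approximately homogeneous components. If
the proposition failed, this splitting would not increase $w$.

\begin{proposition}\label{pro:key}
Suppose that $\gr A'$ is rigid and $\lambda>1$. Then
$w(z)<\lambda\deg z$ for every Euler multiplier $z$ of $A$.
\end{proposition}

\begin{proof}
Let $N$ and $\theta$ be as in Definition \ref{def:conical}, and suppose
that $w(z)=\lambda N$. Extend $\deg$ and $w$ to $B=A[z^{-1}]$ by
additivity, and put $F_jB=\{b\mid\deg b\le j\}$ for $j\in\mathbb Z$.
Let $E$ be the derivation $z^{-1}\theta$ of $B$. For all $b\in B$ and
$j\in\mathbb Z$ we have
\begin{equation}\label{eq:E}
w(b)\le\lambda\deg b,\qquad w(E(b))\le w(b),\qquad
(E-j)F_jB\subset F_{j-1}B.
\end{equation}
The first relation holds because $w(z)=\lambda\deg z$. The other two
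hold for elements of $A$, by Lemma \ref{lem:growth} and
\eqref{eq:euler}. They extend to $B$ by the Leibniz rule and the formula
$E(z^{-1})=-z^{-2}E(z)$.

Fix $x\in F_1A$ with $w(x)=\lambda$. Let $y_1,\dots,y_r$ be a basis of
$g^{-1}(F_1A')$. These elements generate $A$, and $w(y_i)\le1$. Choose
$n,\ell\ge1$ such that all $y_i$ lie in $F_nA$ and $x$ is a linear
combination of words of length at most $\ell$ in the $y_i$. Put
$m=n\ell$. For $-m<j\le n$, define
\[
y_{ij}=\pi_j(E)(y_i),\qquad\text{where}\quad
\pi_j(T)=\prod_{\substack{-m<l\le n\\ l\ne j}}\frac{T-l}{j-l}.
\]
Since $\sum_j\pi_j=1$, we have $y_i=\sum_jy_{ij}$. By \eqref{eq:E}, the
operator $(E-j-1)\cdots(E-n)$ maps $F_nB$ into $F_jB$, and no polynomial
in $E$ increases $\deg$ or $w$. Therefore
\begin{equation}\label{eq:y}
y_{ij}\in F_jB,\qquad(E-j)(y_{ij})\in F_{-m}B,\qquad w(y_{ij})\le1.
\end{equation}

Thus $x$ is a linear combination of products
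$p=y_{i_1j_1}\cdots y_{i_qj_q}$ with $q\le\ell$. Call
$J=j_1+\dots+j_q$ the weight of $p$. By \eqref{eq:y},
\[
(E-J)(p)\in F_{-m+n(\ell-1)}B\subset F_0B.
\]
Also $(E-1)(x)\in F_0B$. The eigenspaces of $E$ on $B/F_0B$ are
independent, and $\ch k=0$. So $x$ is congruent modulo $F_0B$ to a
linear combination of products of weight $1$.

Let $p$ be such a product. Each factor satisfies
$w(y_{ij})\le\lambda j$. At least one factor has $j\ge1$, and for it
$w(y_{ij})\le1<\lambda j$. Hence $w(p)<\lambda$. Since $w\le0$ on
$F_0B$, we conclude that $w(x)<\lambda$. This contradicts the choice of
$x$.
\end{proof}

The following statement is slightly stronger than what Theorem
\ref{thmC} requires. It allows factors of the discriminant to be used
along with the Euler multipliers.

\begin{theorem}\label{thm:filtered}
Let $g\colon A\to A'$ be an isomorphism, with $\gr A'$ rigid. Let $I$ be
the ideal of $\gr A$ generated by the leading forms of the Euler
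multipliers and of the elements $f\in A\setminus k$ with
$\deg g(f)\le\deg f$. If $I$ has finite codimension, then
$g(F_1A)\subset F_1A'$.
\end{theorem}

\begin{proof}
Suppose that $\lambda>1$. The maps
$F_nA/F_{n-1}A\to F_{\lambda n}A'/F_{\lambda n-1}A'$ induced by $g$ form
an algebra homomorphism $\psi\colon\gr A\to\gr A'$. We have
$\psi(\gr a)=0$ exactly when $w(a)<\lambda\deg a$. By Proposition
\ref{pro:key}, $\psi(I)=0$, so the image of $\psi$ is
finite-dimensional. But by the definition of $\lambda$, this image
contains a nonzero element of degree $\lambda$ of the graded domain
$\gr A'$. The powers of that element are linearly independent, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Theorem \ref{thm:filtered}, applied to an isomorphism and its inverse,
gives (C1) and the last assertion. Since $\gr A$ is rigid, so is $A$.
Now apply Lemma \ref{lem:basic}. The example in the statement is covered
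by Theorem \ref{thm:lift}.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $A$ is commutative and $\Spec\gr A$ is smooth away from the vertex,
then $A$ is conical at infinity.
\end{lemma}

\begin{proof}
Let $\widetilde A=\bigoplus_n(F_nA)h^n$ be the Rees algebra, so that
$\widetilde A/(h)=\gr A$. Let $P$ be a closed point of $\Spec\gr A$
other than the vertex. Then $\widetilde A$ is regular at $P$, and $h$ is
part of a regular system of parameters there. Clearing denominators, we
find a derivation $\partial$ of $\widetilde A$ such that $\partial(h)$
does not vanish at $P$. After passing to a homogeneous component, we may
assume that $\partial$ is homogeneous, of degree $N-1$ say. Then
$\partial(h)=zh^N$, where $\deg z=N$ and $\gr z$ does not vanish at $P$.

Extend $\partial$ to $A[h^{\pm1}]$, and define a derivation $\theta$ of
$A$ by $\partial(a)=-\theta(a)h^{N-1}$. For $x\in F_1A$, the element
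$\partial(xh)=(zx-\theta(x))h^N$ lies in $\widetilde A$. So $z$ is an
Euler multiplier. Thus the leading forms of the Euler multipliers have
no common zero outside the vertex.
\end{proof}

\section{Examples from cubic surfaces}\label{sec4}

From now on $k$ is algebraically closed of characteristic zero, except
in Remark \ref{rem:real}. We rely on the following result.

\begin{theorem}[\cite{CPW}]\label{thm:CPW}
If a cubic form $G\in k[x_1,\dots,x_4]$ defines a smooth surface, then
$k[x_1,\dots,x_4]/(G)$ is rigid.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $G$ define $S$, and put $C=k[x_1,\dots,x_4]/(G)$.

(1) The coordinate ring of $X\setminus S$ is $A=k[x_1,\dots,x_4]/(f)$,
where $f$ has leading form $G$. So $\gr A=C$. By Lemma \ref{lem:smooth}
and Theorems \ref{thm:CPW} and \ref{thmC}, every automorphism of $A$
preserves the filtration. It therefore extends to
$X=\Proj\widetilde A$.

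(2) Filter the coordinate ring $A$ of $\PP^3\setminus S$ by
$F_nA=G^{-n}k[x_1,\dots,x_4]_{3n}$. This filtration is standard,
$\Proj\widetilde A=\PP^3$, and $\gr A$ is the Veronese subring
$C^{(3)}$. By Lemma \ref{lem:smooth}, $A$ is conical at infinity.

The normal domain $C$ is finite over $C^{(3)}$, and \'etale over it away
from the vertex. So every derivation of $C^{(3)}$ extends to $C$. In
characteristic zero, a derivation of a domain is locally nilpotent if it
restricts to a locally nilpotent derivation of a subring over which the
domain is integral \cite{Va}. Hence $C^{(3)}$ is rigid, by Theorem
\ref{thm:CPW}. By Theorem \ref{thmC}, any isomorphism
$\PP^3\setminus S\cong\PP^3\setminus S'$, with $S'$ a smooth cubic,
preserves the filtrations. It therefore extends to $\PP^3$.
\end{proof}

We turn to Theorem \ref{thmA}. Let $f\in k[x_1,\dots,x_m]$ have degree
$3$, and suppose that its leading form $G$ is not a cube. Consider the
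Ore extension
\[
U_f=\bigl(k[x_1,\dots,x_m,u]/(u^3-f)\bigr)[v;\sigma],\qquad
\sigma(u)=\omega u,\quad\sigma(x_i)=x_i,
\]
with all generators in degree one. Since $u^3-G$ is irreducible, $U_f$
is a standard filtered domain with $\gr U_f=U_G$. Its center is
$R=k[x_1,\dots,x_m,v^3]$, and $\{u^iv^j\mid0\le i,j\le2\}$ is an
$R$-basis. Every basis element except $1$ has trace zero. So the matrix
of the trace form has one nonzero entry in each row, and up to a nonzero
scalar
\[
d(U_f/R)=(fv^3)^6=u^{18}v^{18}.
\]

\begin{lemma}\label{lem:UG}
If $m=4$ and $G$ defines a smooth surface, then the discriminant of
$U_G$ is rigid.
\end{lemma}

\begin{proof}
Put $t=v^3$. Suppose that a locally nilpotent derivation $\partial\ne0$
of $k[x_1,\dots,x_4,t]$ kills $(Gt)^6$. By (F2) it kills $G$ and $t$.
Divide $\partial$ by the largest possible power of $t$ and reduce modulo
$t$. Then do the same with $G$. The result is a nonzero locally
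nilpotent derivation of $k[x_1,\dots,x_4]/(G)$, contrary to Theorem
\ref{thm:CPW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Here $U=U_G$ with $G=x_1^3+\dots+x_4^3$. Let $d=u^{18}v^{18}$. The
elements $u$ and $v$ are normal, and $U/(u)$ and $U/(v)$ are domains. So
every divisor of $d$ is a scalar multiple of some $u^iv^j$.

By Lemma \ref{lem:UG} and Theorem \ref{thmB}(3), every $g\in\Aut(U)$ is
affine. It preserves $R\cap F_1U=k+\sum kx_i$, and it permutes the prime
factors $G$ and $v^3$ of $d$ in $R$ up to scalars. So it fixes each of
them up to a scalar, whence $g(u)\in k^\times u$ and
$g(v)\in k^\times v$.

The group $(k^\times)^2$ acts by scaling $(x_1,\dots,x_4,u)$ and $v$.
Composing with one of its elements, we may assume that $g$ fixes $u$,
$v$ and $G$. Write $g(x_i)=l_i+b_i$, with $l_i$ linear and $b_i\in k$.
The quadratic part of $g(G)=G$ reads $\sum b_il_i^2=0$, so all $b_i$
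vanish. Then $g$ preserves the Hessian determinant of $G$ up to a
scalar, and this determinant is a multiple of $x_1x_2x_3x_4$. Hence
$g\in S_4\ltimes\mu_3^4$. This determines $\Aut(U)$.

For the first assertion, take the testing algebra $T=U_{a^3+b^3}[s]$,
where $a,b$ are the central variables. By Mahler's identity
\[
(9s^4)^3+(3s-9s^4)^3+(1-9s^3)^3=1,
\]
there is a homomorphism $\phi\colon U\to T$ with
\[
(x_1,x_2,x_3,x_4,u,v)\mapsto
\bigl(9s^4a,\ (3s-9s^4)a,\ (1-9s^3)a,\ b,\ u,\ v\bigr).
\]
The six images are linearly independent modulo $k$. Every lift of $d$ to
the free algebra takes on them the value $\phi(d)=u^{18}v^{18}\ne0$.

If $T$ is filtered by total degree, then $\deg\phi(x_1)>1$ but
$\deg\phi(d)=\deg d$. So $d$ is not dominating
\cite[Definition 2.1]{CPWZ1}. If $T$ is filtered by $s$-degree, then
$\phi(x_1)\notin F_0T$ but $\phi(d)\in F_0T$. So $d$ is not effective in
the sense of \cite{BZ}.
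\end{proof}

The last paragraph applies to every divisor of $d$. Hence the lower
discriminants of \cite{CPWZ2}, which divide $d$, are not dominating
either.

\section{Comments and examples}\label{sec5}

We first apply the results of Section \ref{sec3} to two noncommutative
families which are not graded.

\begin{example}
Let $f\in k[x_1,\dots,x_4]$ be any cubic polynomial whose leading form
$G$ defines a smooth surface. Put $f_i=\partial f/\partial x_i$. The
derivation
\[
\theta_i=f_i\sum_jx_j\frac{\partial}{\partial x_j}
+\Bigl(3f-\sum_jx_jf_j\Bigr)\frac{\partial}{\partial x_i}
\]
satisfies $\theta_i(f)=3f_if$. So it extends to $U_f$ by
$\theta_i(u)=f_iu$ and $\theta_i(v)=f_iv$. Since $3f-\sum x_jf_j$ has
degree at most $2$, each $f_i$ is an Euler multiplier.

Every automorphism permutes the prime factors $f$ and $v^3$ of the
discriminant up to scalars, and so preserves their degrees. The leading
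forms of $f_1,\dots,f_4,f,v^3$ generate an ideal of finite codimension
in $U_G$. Also $U_G$ is rigid, by Lemma \ref{lem:UG} and Theorem
\ref{thm:lift}. By Theorem \ref{thm:filtered} and Lemma \ref{lem:basic},
$U_f$ satisfies (C1)--(C4).
\end{example}

Let $\Sym_n$ be the space of symmetric $n\times n$ matrices. Given
$M_0,\dots,M_n\in\Sym_n$, put $L(y)=\sum_{l\ge1}y_lM_l$ and
$M=M_0+L(y)$. Let $C(M)$ be the Clifford algebra generated over
$k[y]=k[y_1,\dots,y_n]$ by $x_1,\dots,x_n$, with relations
$x_ix_j+x_jx_i=M_{ij}$. The algebras $W_n$ of \cite{CPWZ1} have this
form, with $M_l=2e_{ll}$ for $l\ge1$.

\begin{proposition}\label{pro:clifford}
Let $n$ be even. For general $M_1,\dots,M_n$ and arbitrary $M_0$, the
algebra $C(M)$ satisfies \textup{(C1)--(C4)}.
\end{proposition}

\begin{proof}
Give the $x_i$ degree $1$ and the $y_l$ degree $2$. As $M_1,\dots,M_n$
are linearly independent, this filtration is standard, and
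$\gr C(M)=C(L)$. The $n$ general quadrics $M_l$ have no common zero in
$\PP^{n-1}$, so $C(L)$ is an Artin--Schelter regular domain
\cite{LB,CV}. Since $n$ is even, its center is $k[y]$, and it is Azumaya
exactly where $P=\det L(y)$ does not vanish. By Bertini's theorem, $L$
is transversal to the rank strata of $\Sym_n$ at every $y\ne0$. The
tangent space to the stratum at $Q$ is $\{HQ+QH^T\mid H\in M_n(k)\}$.

We first show that $C(M)$ is conical at infinity. Put
$\widetilde M=hM_0+L(y)$, and consider the map of graded
$k[y,h]$-modules
\[
\Theta\colon M_n(k[y,h])\oplus k[y,h]^n\to\Sym_n\otimes k[y,h],\quad
(H,\xi)\mapsto L(\xi)-H\widetilde M-\widetilde MH^T.
\]
By transversality, the support of its cokernel meets $h=0$ at most in
the origin. So for each $l$ the cokernel is killed by a form
$z\equiv y_l^r\pmod h$, for some $r\ge1$. Solve
$\Theta(H,\xi)=2zM_0$ with the entries of $H$ being forms of degree
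$r-1$, and set $h=1$. Then
\[
\theta(x)=zx+Hx,\qquad\theta(y)=2zy+\xi
\]
respects the relations, and defines a derivation of $C(M)$. Thus $z$ is
an Euler multiplier with leading form $y_l^r$. These leading forms
generate an ideal of finite codimension in $C(L)$.

It remains to show that the discriminant of $C(L)$ is rigid. The pair
$(\Sym_j,\{\det=0\})$ is log canonical, by induction on $j$. Indeed,
away from the origin it is locally the product of a smaller such pair
with a smooth variety. It is a cone, and the blow-up of the origin has
discrepancy $j(j+1)/2-1-j\ge-1$. By transversality,
$(\PP^{n-1},\{P=0\})$ is log canonical. Its log canonical class is
trivial, because $\deg P=n$.

Now $\Aff^n\setminus\{P=0\}$ is obtained from a $\PP^1$-bundle over
$\PP^{n-1}$ by removing two disjoint sections and the preimage of
$\{P=0\}$. This pair is again log canonical with trivial log canonical
class. So $\Aff^n\setminus\{P=0\}$ has logarithmic Kodaira dimension at
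least $0$, and it contains no nonempty open set of the form
$V\times\Aff^1$ \cite[Chapter 11]{Ii}. By (F4), no nontrivial
$\Ga$-action on $k[y]$ fixes $P$. Theorem \ref{thmC} now applies.
\end{proof}

Next we show that the additional hypotheses in our theorems cannot
simply be dropped.

\begin{example}\label{ex:markov}
Let $f=x_1x_2x_3-x_1^2-x_2^2-x_3^2$ be the Markov polynomial. The
discriminant $(x_1x_2x_3v^3)^6$ of $\gr U_f$ is rigid, by (F2). So
$\gr U_f$ and $U_f$ are rigid, and $U_f$ satisfies (C2) and (C3). On the
other hand, the substitution
\[
(x_1,x_2,x_3)\mapsto(x_2,\ x_2x_3-x_1,\ x_3)
\]
fixes $f$, and so gives an automorphism of $U_f$ fixing $u$ and $v$. Its
iterates send $x_1$ to elements of unbounded degree. Thus (C1) and (C4)
fail. So neither ``graded'' in Theorem \ref{thmB}(3) nor ``conical at
infinity'' in Theorem \ref{thmC} can be omitted.
\end{example}

\begin{remark}\label{rem:real}
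The algebra $k[x]$ satisfies (C1) but not (C3), so it must be excluded
from Theorem \ref{thmB}. The restriction on $k$ in (C4) is also needed.
The real algebra $\mathbb R\langle u,v\rangle/(u^2+v^2)$ satisfies (C1),
since its complexification $\mathbb C_{-1}[x,y]$ does
\cite[Theorem 4.10]{CPWZ1}. Its automorphism group contains $SO(2)$,
hence elements of every finite order. So it has no subgroup of finite
index isomorphic to $(\mathbb R^\times)^r$.
\end{remark}

In Example \ref{ex:markov} the algebra $\gr U_f$ has infinite global
dimension. We do not know whether there is a regular example.

\begin{question}
Suppose that $A$ and $\gr A$ are finite over their centers, and that
$\gr A$ is Artin--Schelter regular with rigid discriminant. Must every
automorphism of $A$ be affine?
\end{question}

\end{document}
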